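\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem*{Ass}{Assumption R}

\begin{document}
\title{Infinite product limits of high-dimensional symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the high-dimensional limits, in the sense of Gromov's metric measure geometry, of convex bodies and log-concave measures that are invariant under permutations and sign changes of the coordinates. If a single coordinate converges in distribution to a non-degenerate law $\nu$, then the whole space converges to the infinite product of $\nu$. In particular, $\ell_p$-balls and Orlicz balls converge to the infinite products of their Gibbs measures. We deduce that the isoperimetric profile of any such body is asymptotically equal to that of the product of its marginals, with no loss in the constant. The proof rests on an analysis of the gaps between order statistics and on a contraction theorem of Kim and Milman.
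\end{abstract}

\section{Introduction \& Main results}

Let $1\le p<\infty$ and let $X^{(n,p)}$ be uniformly distributed in $n^{1/p}\mathbb B_p^n$, where $\mathbb B_p^n$ is the unit ball of $\ell_p^n$. The representation of Schechtman and Zinn \cite{SZ} states that
\begin{equation}\label{eq:SZ}
X^{(n,p)}\stackrel{d}{=}U^{1/n}\,n^{1/p}\,\frac{(Y_1,\dots,Y_n)}{\|(Y_1,\dots,Y_n)\|_p},
\end{equation}
where $U$ is uniform on $[0,1]$, the $Y_i$ have the law $\nu_p$ with density proportional to $e^{-|x|^p/p}$, and all these variables are independent. Hence any fixed number of coordinates of $X^{(n,p)}$ are asymptotically independent with law $\nu_p$. For Orlicz balls the role of $\nu_p$ is taken by a Gibbs measure; see Kabluchko and Prochno \cite{KP}, Johnston and Prochno \cite{JP}, and Barthe and Wolff \cite{BW}. Concentration and isoperimetry, however, concern arbitrary Lipschitz functions of \emph{all} $n$ coordinates. It is natural to ask whether the product measure also describes those.

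Gromov \cite[Chapter $3\frac12$]{Gromov} introduced a notion of convergence that makes this question precise. To a metric measure space he attached the family of its $1$-Lipschitz images, called its \emph{pyramid}. The space of pyramids is compact (see also \cite{ShioyaBook}), and a basic problem of the theory is to identify the limits of natural sequences of spaces of growing dimension. The first examples that are not products are due to Shioya \cite{Shioya}, who proved that spheres of radius $\sqrt n$ converge to the infinite-dimensional Gaussian space. Gaussian limits, and quotients of them, were then found for Stiefel and flag manifolds by Shioya and Takatsu \cite{ST}, for ellipsoids by Kazukawa and Shioya \cite{KS}, and very recently for the classical groups by Cacciatori, Shioya, Ursino and Yokota \cite{CSUY}. Esaki, Kazukawa and Mitsuishi \cite{EKM} showed that the limit of cubes, which is an infinite product by definition, is not Gaussian. To the best of our knowledge, the limit of $n^{1/p}\mathbb B_p^n$ has not been identified for any $p\notin\{2,\infty\}$. It cannot be read off from \eqref{eq:SZ}. At a typical point, the derivative of the normalization in \eqref{eq:SZ} is close to an oblique projection of norm
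\[
\big(\E|Y_1|^2\;\E|Y_1|^{2p-2}\big)^{1/2}\big/\,\E|Y_1|^p ,
\]
and this number is larger than $1$ unless $p=2$.

A similar loss of constants appears in the isoperimetric problem. Isoperimetric inequalities of optimal order for $\ell_p$-balls were obtained by Sodin \cite{Sodin} and by Lata\l a and Wojtaszczyk \cite{LW}, and the Kannan--Lov\'asz--Simonovits (KLS) conjecture for Orlicz balls was studied in \cite{KolM,BW}. Mikulincer and Zadik \cite{MZ} recently proved this conjecture for unconditional measures, and it is now known in general; see Bizeul, Klartag and Lehec \cite{BKL}, who build on work of Song and Zhang. These results determine the least boundary measure of a set of given volume up to a universal factor. In this article we solve the limit problem for all $1$-symmetric convex bodies, and for them we replace the universal factor by $1+o(1)$. Our proofs do not use the KLS theorem.

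\subsection{Main results}

A measure on $\R^n$ is \emph{$1$-symmetric} if it is invariant under all signed permutations of the coordinates. The main example is the uniform distribution on the unit ball of a normed space with a $1$-symmetric basis, such as an $\ell_p$, Orlicz or Lorentz space. We always equip $\R^n$ with the Euclidean norm $|\cdot|$.

For $k\in\N$ and $R>0$, equip the cube $Q=[-R,R]^k$ with the norm $\|\cdot\|_\infty$. The probability measures on $Q$ form a compact space under the Kantorovich distance
\[
W(m,m'):=\sup\Big\{\int\psi\,d(m-m') : \psi\colon Q\to\R\text{ is $1$-Lipschitz}\Big\},
\]
which metrizes weak convergence. For probability measures $\mu$ on $\R^n$ and $\nu$ on $\R$ we put
\[
\cM_{k,R}(\mu):=\{F_\#\mu : F\colon\R^n\to Q\text{ is $1$-Lipschitz}\},\qquad
\cM_{k,R}(\nu^\infty):=\overline{\bigcup_{N\in\N}\cM_{k,R}(\nu^{\otimes N})}.
\]
By the measurement criterion \cite[Lemma 3.6]{OS}, the spaces $(\R^n,|\cdot|,\mu_n)$ converge weakly, as pyramids, to the infinite product $\nu^\infty$ if and only if
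\begin{equation}\label{eq:conv}
\cM_{k,R}(\mu_n)\longrightarrow\cM_{k,R}(\nu^\infty)\quad\text{in the Hausdorff distance, for all $k$ and $R$.}
\end{equation}
The reader may take \eqref{eq:conv} as the definition. In what follows, $n$ may run through any infinite subset of $\N$.

\begin{thmalpha}[Infinite product limit]\label{ThmA}
Let $\mu_n$ be $1$-symmetric log-concave probability measures on $\R^n$ whose first marginals converge weakly to a probability measure $\nu\ne\delta_0$. Then $(\R^n,|\cdot|,\mu_n)$ converges weakly to $\nu^\infty$.
\end{thmalpha}

Even log-concave laws of variance one form a weakly compact set. Theorem \ref{ThmA} therefore describes every subsequential limit of isotropic $1$-symmetric convex bodies.

For a Borel set $A\subseteq\R^n$ let $\mu^+(A):=\liminf_{\rho\downarrow0}\mu(A^\rho\setminus A)/\rho$, where $A^\rho$ is the open $\rho$-neighbourhood of $A$. The isoperimetric profiles and the Cheeger constant are
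\[
I_\mu(t):=\inf_{\mu(A)=t}\mu^+(A),\qquad I_{\nu^\infty}(t):=\inf_{N\in\N}I_{\nu^{\otimes N}}(t),\qquad h(\mu):=\inf_{0<t<1}\frac{I_\mu(t)}{\min\{t,1-t\}}.
\]

\begin{thmalpha}[Sharp isoperimetric asymptotics]\label{ThmB}
$(i)$ Under the assumptions of Theorem \ref{ThmA}, we have $I_{\mu_n}(t)\to I_{\nu^\infty}(t)$ for every $t\in(0,1)$, and $h(\mu_n)\to 2I_{\nu^\infty}(1/2)$.

$(ii)$ For every $t\in(0,1)$,
\[
\lim_{n\to\infty}\ \sup_\mu\ \big|I_\mu(t)-I_{\nu_\mu^{\otimes n}}(t)\big|=0,
\]
where $\mu$ runs through all $1$-symmetric log-concave probability measures on $\R^n$ whose first marginal $\nu_\mu$ has variance one.
\end{thmalpha}

The marginals of Orlicz balls converge to a Gibbs measure \cite{JP,BW}, so we obtain the following.

\begin{cor}\label{cor}
Let $\Psi\colon\R\to[0,\infty)$ be even and convex, vanishing only at $0$, and let $\varrho>0$. Let $\nu$ have density proportional to $e^{-\beta\Psi}$, where $\beta>0$ is determined by $\int\Psi\,d\nu=\varrho$. Then the Orlicz balls $\{x\in\R^n:\sum_i\Psi(x_i)\le\varrho n\}$, with their uniform distributions, converge weakly to $\nu^\infty$, and their isoperimetric profiles converge to $I_{\nu^\infty}$. In particular, $n^{1/p}\mathbb B_p^n$ converges to $\nu_p^\infty$ for every $1\le p<\infty$.
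\end{cor}

\begin{rem}
The function $I_{\nu^\infty}$ has been studied extensively, see \cite{BH,BCR,BBC}, although in general it is not known in closed form. By Theorem \ref{ThmB}, every bound on it passes to the convex bodies with the same constant. Our method does not give a rate of convergence.
\end{rem}

\begin{rem}
Invariance under permutations alone is not sufficient. The centred Gaussian measure with variance $4$ in the direction $(1,\dots,1)$ and variance $1$ in the orthogonal directions has asymptotically standard Gaussian marginals, but it carries a $1$-Lipschitz function of law $N(0,4)$. Log-concavity cannot be dropped either, as the even mixture of the spheres of radii $\sqrt n$ and $\sqrt n+10$ shows.
\end{rem}

Let us describe the proof of Theorem \ref{ThmA}. A $1$-symmetric random vector is a uniform signed permutation of its vector of order statistics, and we realize it from three independent product measures. The signed permutation is read off from a sample of $\nu$. The fluctuations of the bulk order statistics are produced by Gaussian variables whose variance is the Poincar\'e constant of $\nu$. The largest coordinates are produced by Laplace variables whose rate is the tail rate of $\nu$. These Gaussian and Laplace variables are themselves available inside $\nu^\infty$. To separate the largest coordinates from the bulk, we show that at a suitable level, which depends on the given Lipschitz map, their positions and their threshold can be frozen.

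\section{Notation and Preliminaries}

\subsection{Notation}

We write $\gamma_\tau$ for the centred Gaussian law on $\R$ with standard deviation $\tau$, and $\lambda_r$ for the Laplace law with density $\frac r2e^{-r|x|}$. The standard normal density and distribution function are $\varphi$ and $\cN$, and $I_\gamma:=\varphi\circ\cN^{-1}$. The Poincar\'e constant of an even log-concave law $\nu\neq\delta_0$ on $\R$ is denoted by $\sigma^2\in(0,\infty)$. It is the least constant such that $\Var_\nu g\le\sigma^2\int g'^2\,d\nu$ for all $g\in C_c^\infty(\R)$, and the inequality extends to Lipschitz functions. For $\delta>0$ and $\mu$ on $\R^n$ we put $\mu^\delta:=\mu*\gamma_\delta^{\otimes n}$. The parameters $k$ and $R$ are fixed, and we write $\cM$ for $\cM_{k,R}$. Inside $W$ we identify a random vector with its law.

\subsection{Log-concave measures \& contractions}

We use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave. We also use the Brascamp--Lieb inequality \cite{BL}: for a probability density $e^{-P}$ on an open convex set with $\nabla^2P>0$, we have $\Var h\le\E\langle(\nabla^2P)^{-1}\nabla h,\nabla h\rangle$. The following standard facts will be used without comment.
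\begin{itemize}
\item Weak convergence of log-concave measures to a full-dimensional limit implies convergence in total variation and convergence of moments.
\item A non-negative log-concave random variable $\xi$ satisfies $\E\xi^2\le2(\E\xi)^2$.
\item A centred log-concave random variable $\xi$ with standard deviation $\tau$ satisfies $\Prob[|\xi|\le a]\ge c\min\{1,a/\tau\}$ for $a>0$, with a universal constant $c>0$.
\end{itemize}

Our main external tool is the following case of a theorem of Kim and Milman \cite[Theorem 1.1]{KM}. Non-smooth and infinite potentials are covered by the approximation described in the remark after that theorem and in \cite[Section 2.1]{KM}.

\begin{proposition}[Kim--Milman]\label{prop:KM}
Let $m=\gamma_\tau^{\otimes J}\otimes\lambda_r^{\otimes M}$. Let $U\colon\R^J\times\R^M\to\R\cup\{\infty\}$ be convex and even in each of the last $M$ coordinates, and suppose that $e^{-U}m$ is a probability measure. Then $e^{-U}m$ is the image of $m$ under a $1$-Lipschitz map.
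\end{proposition}

The case $M=0$ is Caffarelli's theorem \cite{Caf}. It shows that a probability measure $m$ with a log-concave density relative to $\gamma_\delta^{\otimes n}$ satisfies
\begin{equation}\label{eq:strong}
\Var_m h\le\delta^2\int|\nabla h|^2\,dm\qquad\text{and}\qquad m^+(A)\ge\delta^{-1}I_\gamma(m(A)).
\end{equation}
The profile of an absolutely continuous log-concave measure is concave on $(0,1)$ and symmetric about $1/2$ (see \cite[Theorem 1.8 and Section 6]{Mil}). Hence $h(\mu)=2I_\mu(1/2)$. Moreover, both $I=I_\mu$ and $I=I_{\nu^\infty}$ satisfy
\begin{equation}\label{eq:concave}
I(t')\ge\Big(1-\frac{|t'-t|}{\min\{t,1-t\}}\Big)I(t),\qquad t,t'\in(0,1).
\end{equation}
Finally, for such $\mu$ and a Lipschitz function $u\colon\R^n\to[0,1]$, the co-area inequality \cite{BH} gives
\begin{equation}\label{eq:coarea}
\int|\nabla u|\,d\mu\ge\int_0^1I_\mu\big(\mu(u>\tau)\big)\,d\tau .
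\end{equation}

\section{Proofs}

\subsection{Auxiliary Results}

As in \cite{ShioyaBook}, it suffices to construct maps that are Lipschitz up to small errors.

\begin{lem}\label{lem:ext}
Let $Y$ be a random vector in $\R^d$, let $\eta\in(0,1)$, and let $E$ be a Borel set with $\Prob[Y\notin E]\le\eta$. Let $H\colon\R^d\to Q$ be a Borel map such that $\|H(y)-H(y')\|_\infty\le(1+\eta)|y-y'|+\eta$ for all $y,y'\in E$. Then there is a $1$-Lipschitz map $G\colon\R^d\to Q$ with $W(H(Y),G(Y))\le(1+3R)\eta$.
\end{lem}

\begin{proof}
Let $G_i(y)$ be $\inf_{y'\in E}\{H_i(y')/(1+\eta)+|y-y'|\}$, truncated to $[-R,R]$. Then $G$ is $1$-Lipschitz. We have $\|G-H\|_\infty\le(1+R)\eta$ on $E$, and $\|G-H\|_\infty\le2R$ everywhere.
\end{proof}

The next lemma collects the measures that can be simulated inside $\nu^\infty$. Part $(i)$ is the familiar central limit argument for infinite products; compare \cite{BBC,EKM}.

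\begin{lem}\label{lem:room}
Let $\nu\ne\delta_0$ be an even log-concave law on $\R$.

$(i)$ For all $a,b\in\N$ we have $\cM(\nu^{\otimes a}\otimes\gamma_\sigma^{\otimes b})\subseteq\cM(\nu^\infty)$.

$(ii)$ Let $\Lambda_\delta:=(1+\delta^2/\sigma^2)^{1/2}$. The map $x\mapsto x/\Lambda_\delta$ pushes every element of $\cM((\nu^\delta)^\infty)$ into $\cM(\nu^\infty)$.

$(iii)$ Suppose that $\nu$ has density $e^{-V}$ with $V$ smooth on $\R$, and put $r_\nu:=\lim_{x\to\infty}V'(x)\in(0,\infty]$. For every $\eps>0$ there is an $r\in(0,r_\nu)$ such that, for all $a,b,c\in\N$, every element of $\cM(\nu^{\otimes a}\otimes\gamma_\sigma^{\otimes b}\otimes\lambda_r^{\otimes c})$ lies within distance $(R+2\sqrt k)\eps$ of $\cM(\nu^\infty)$.
\end{lem}

\begin{proof}
$(i)$ Given $\eta\in(0,1)$, choose a smooth $g$ with $g'$ compactly supported, $\int g\,d\nu=0$, $\int g^2\,d\nu=\sigma^2$ and $\int g'^2\,d\nu\le1+\eta$. For $z\in(\R^N)^b$ let $S(z)\in\R^b$ have the coordinates $N^{-1/2}\sum_{i\le N}g(z_{l,i})$, $l\le b$. Under $\nu^{\otimes Nb}$, the law of $S$ tends to $\gamma_\sigma^{\otimes b}$ as $N\to\infty$. With probability tending to one, $N^{-1}\sum_ig'(z_{l,i})^2\le1+2\eta$ for all $l$. For such $z$, Taylor's formula gives
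\[
|S(z)-S(z')|\le(1+\eta)|z-z'|+\|g''\|_\infty N^{-1/2}|z-z'|^2 .
\]
Let $F$ be a $1$-Lipschitz map into $Q$. For large $N$, the map $H(y,z)=F(y,S(z))$ satisfies the hypothesis of Lemma \ref{lem:ext}, because that hypothesis is trivial for points at distance at least $2R$. Now let $N\to\infty$ and then $\eta\to0$.

$(ii)$ The map $(y,z)\mapsto y+(\delta/\sigma)z$ is $\Lambda_\delta$-Lipschitz and pushes $\nu^{\otimes N}\otimes\gamma_\sigma^{\otimes N}$ to $(\nu^\delta)^{\otimes N}$. Apply $(i)$.

$(iii)$ If $r_\nu<\infty$, take $r=r_\nu/(1+\eps)$. Since $e^{-V(x)}\le r_\nu\,\nu([x,\infty))$ for $x\ge0$, the increasing map that pushes $\nu$ to $\lambda_r$ is $(1+\eps)$-Lipschitz. Compose with this map, divide by $1+\eps$ and apply $(i)$. If $r_\nu=\infty$, take $r=1/\eps$. The Poincar\'e constant of $\lambda_r^{\otimes c}$ is $4\eps^2$. Hence integrating a $1$-Lipschitz map over the last $c$ variables changes its law by at most $2\eps\sqrt k$, and $(i)$ applies to the result.
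\end{proof}

We regularize by Gaussian convolution. The contraction property in part $(ii)$ below is closely related to the work of Klartag and Putterman \cite{KPu}. Part $(iii)$ is a variant of the semigroup arguments in \cite{BaL}.

\begin{lem}\label{lem:smooth}
Let $\mu$ be a log-concave probability measure on $\R^n$, let $\delta>0$ and let $Y\sim\mu^\delta$.

$(i)$ The measure $\mu^\delta$ has a density $e^{-\Phi}$ with $\Phi$ smooth and $0\le\nabla^2\Phi\le\delta^{-2}\mathrm{Id}$.

$(ii)$ Every element of $\cM(\mu)$ lies within distance $\delta\sqrt k$ of $\cM(\mu^\delta)$.

$(iii)$ Let $0<\mu(A)<1$ and $\chi(x):=\cN(x/\delta)$. There is a $1$-Lipschitz function $g\colon\R^n\to\R$ with $\E\chi(g(Y))=\mu(A)$ and $\E\chi'(g(Y))\le\mu^+(A)$.
\end{lem}

\begin{proof}
Write $Y=X+\delta Z$ with $X\sim\mu$ and $Z$ an independent standard Gaussian vector. Let $\mu_y$ be the conditional law of $X$ given $Y=y$. It satisfies \eqref{eq:strong}, and for bounded $h$,
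\begin{equation}\label{eq:grad}
\nabla_y\int h\,d\mu_y=\delta^{-2}\Cov_{\mu_y}(h(x),x).
\end{equation}
Part $(i)$ follows from Pr\'ekopa's theorem and the identity $\nabla^2\Phi(y)=\delta^{-2}\mathrm{Id}-\delta^{-4}\Cov(\mu_y)$.

Let $F\colon\R^n\to Q$ be $1$-Lipschitz. By \eqref{eq:strong}, \eqref{eq:grad} and the Cauchy--Schwarz inequality, the map $\tilde F(y):=\int F\,d\mu_y$ is $1$-Lipschitz. Moreover, $\E|F_i(X)-\tilde F_i(Y)|^2\le\delta^2$ for each $i$. This proves $(ii)$.

For $(iii)$, put $u(y):=\mu_y(A)$ and $g:=\delta\,\cN^{-1}(u)$. For a unit vector $\theta$, the law of $\langle x,\theta\rangle$ under $\mu_y$ is that of $T(\xi)$, where $\xi$ is standard Gaussian and $T$ is increasing and $\delta$-Lipschitz. Among sets of measure $u$, an upper level set has the largest covariance with $T(\xi)$. Since $\xi\mapsto\delta\xi-T(\xi)$ is non-decreasing, we get
\[
\Cov_{\mu_y}(\mathbf 1_A,\langle x,\theta\rangle)\le\Cov\big(\mathbf 1_{\{\xi>\cN^{-1}(1-u)\}},\delta\xi\big)=\delta I_\gamma(u).
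\]
By \eqref{eq:grad}, $g$ is $1$-Lipschitz. Finally, Fatou's lemma and \eqref{eq:strong} give
\[
\mu^+(A)\ge\E\mu_Y^+(A)\ge\delta^{-1}\E I_\gamma(u(Y))=\E\chi'(g(Y)).\qedhere
\]
\end{proof}

Until the end of Section \ref{sec:contraction} we work under the following assumption. If $\mu_n$ is as in Theorem \ref{ThmA}, then $\mu_n^\delta$ satisfies it, with limiting marginal $\nu^\delta$.

\begin{Ass}
The $1$-symmetric probability measure $\mu_n$ has density $e^{-\Phi}$, where $\Phi=\Phi_n$ is smooth and $0\le\nabla^2\Phi\le L\,\mathrm{Id}$, with $L$ independent of $n$. The densities of the first marginals converge pointwise to the density $e^{-V}$ of a probability measure $\nu$, and $V$ is smooth on $\R$.
\end{Ass}

The constants $c,C>0$ below depend only on $k$, $R$, $L$, $\nu$ and $\sup_n\int x_1^2\,d\mu_n$. Symmetry and convexity of $\Phi$ imply that, for $x\in[0,\infty)^n$,
\begin{equation}\label{eq:mono}
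0\le\partial_i\Phi(x)\le Lx_i,\qquad\text{and}\qquad x_i\ge x_j\ \Longrightarrow\ \partial_i\Phi(x)\ge\partial_j\Phi(x).
\end{equation}
Let $X\sim\mu_n$, and let $s_1\ge\dots\ge s_n$ be the decreasing rearrangement of $|X_1|,\dots,|X_n|$. Then $X=\pi s$, where $\pi$ is a uniform signed permutation independent of $s$. Put $s_{n+1}:=0$ and $\Delta_j:=s_j-s_{j+1}$. A bar denotes the expectation under $\mu_n$. The gap vector $\Delta$ has density proportional to $e^{-\Phi(s(\Delta))}$ on $(0,\infty)^n$, and $\Phi(s(\Delta))$ is convex and non-decreasing in each $\Delta_j$.

For $Y\sim\nu$, let $f=2e^{-V}$ be the density of $|Y|$, and define $q$ on $(0,1]$ by $\Prob[|Y|>q(u)]=u$. Then $q'=-1/f(q)$. Part $(i)$ of the next lemma is Klartag's weighted Poincar\'e inequality \cite{Kla}, applied to the gaps.

\begin{lem}\label{lem:gaps}
$(i)$ For Lipschitz $h$ we have $\Var h(\Delta)\le4\sum_j\E[\Delta_j^2(\partial_jh(\Delta))^2]$.

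$(ii)$ The sequence $\bar\Delta_j$ is non-increasing, $j\bar\Delta_j$ is non-decreasing, and $\E\Delta_j^2\le Cj^{-2}$.

$(iii)$ We have $\E|s-\bar s|^2\le C\log(2n)$, and the empirical measure of $\bar s$ converges weakly to the law of $|Y|$. For every $\kappa>0$, uniformly in $j\ge\kappa n$,
\[
\bar s_j=q(j/n)+o(1),\qquad n\bar\Delta_j=\frac{1+o(1)}{f(q(j/n))}.
\]

$(iv)$ For every $N$, the law of $(X_1,\dots,X_N)$ converges weakly to $\nu^{\otimes N}$.
\end{lem}

\begin{proof}
$(i)$ In the variables $\zeta_j=\sqrt{\Delta_j}$ the potential is a convex function minus $\sum_j\log\zeta_j$. Its Hessian is therefore at least $\diag(\zeta_j^{-2})$, and the Brascamp--Lieb inequality gives the claim.

$(ii)$ If $\Delta_j>\Delta_{j+1}$, then interchanging these two gaps increases $s_{j+1}$ and changes no other coordinate of $s$. It therefore does not increase the density, and so $\bar\Delta_j\ge\bar\Delta_{j+1}$.

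Next write $s=\sum_i(i\Delta_i)b_i$, where the first $i$ coordinates of $b_i$ equal $1/i$ and the others vanish. If $j\Delta_j>(j+1)\Delta_{j+1}$, then interchanging these two numbers moves $s$ in the direction $b_{j+1}-b_j$ within the cone of ordered vectors. By \eqref{eq:mono}, $\Phi$ does not increase along this segment. Hence $j\bar\Delta_j\le(j+1)\bar\Delta_{j+1}$.

Finally, $n\E|X_1|=\sum_jj\bar\Delta_j\ge\bar\Delta_nn^2/2$. Thus $j\bar\Delta_j\le n\bar\Delta_n\le2\E|X_1|$, and $\E\Delta_j^2\le2\bar\Delta_j^2$ by log-concavity.

$(iii)$ By $(i)$ and $(ii)$ we have $\Var s_j\le C/j$, which gives the first bound. If $j$ is uniform in $\{1,\dots,n\}$, then $s_j$ has the law of $|X_1|$ and $\E(s_j-\bar s_j)^2\to0$. So the empirical measure of $\bar s$ converges as claimed, and its quantiles converge to $q$. By $(ii)$, the piecewise linear interpolations of $j/n\mapsto\bar s_j$ are convex. Their slopes therefore converge to $q'$, locally uniformly on $(0,1)$. The inequalities $(i/j)\bar\Delta_i\le\bar\Delta_j\le\bar\Delta_i$ for $i\le j$ extend the uniformity up to the endpoint $1$.

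$(iv)$ The vector $(X_1,\dots,X_N)$ consists of $N$ entries of $s$, sampled without replacement, with independent signs. By $(iii)$ we may replace $s$ by $\bar s$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:slope}
For every $r<r_\nu$ there are $\alpha,\eta\in(0,1/2)$ such that the following holds for large $n$. Whenever $|x-\bar s|\le\eta\sqrt n$, at least $\alpha n$ indices $j$ satisfy $\partial_j\Phi(x)\ge r$.
\end{lem}

\begin{proof}
Choose $b,\beta>0$ with $V'(b)\ge r+2\beta$, and let $K=[b,b+1]$. Let $p_n$ be the density of $X_1$. Symmetry and integration in the first variable give
\[
\frac1n\sum_j\E\big[\partial_j\Phi(s)\mathbf 1_K(s_j)\big]=2\big(p_n(b)-p_n(b+1)\big)\longrightarrow2\int_KV'e^{-V}\ge(r+2\beta)\,2\nu(K).
\]
Choose $\alpha\in(0,1/2)$ with $q(2\alpha)>b+1$, and put $j_0=\lceil2\alpha n\rceil$. The terms with $j\le j_0$ contribute at most $L(b+1)\Prob[s_{j_0}\le b+1]=o(1)$. In the other terms we replace $\nabla\Phi(s)$ by $\nabla\Phi(\bar s)$, at a total cost of at most $Ln^{-1/2}\E|s-\bar s|=o(1)$. We then use $\partial_j\Phi(\bar s)\le\partial_{j_0}\Phi(\bar s)$. Since $\Prob[|X_1|\in K]\to2\nu(K)$, it follows that $\partial_j\Phi(\bar s)\ge r+\beta$ for all $j\le j_0$ and large $n$.

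If $|x-\bar s|\le\eta\sqrt n$, then $\nabla\Phi(x)$ and $\nabla\Phi(\bar s)$ differ by more than $\beta$ in at most $L^2\eta^2n/\beta^2$ coordinates. This number is at most $\alpha n$ if $\eta$ is small.
\end{proof}

\subsection{Establishing an approximate contraction}\label{sec:contraction}

For $1\le M<n$, let $\omega_M\in\{0,\pm1\}^n$ record the positions and signs of the $M$ coordinates of $X$ that are largest in absolute value. It is a function of $\pi$. We also put
\[
T_M:=\sqrt M\,(s_{M+1}-\bar s_{M+1}),\qquad\theta(t):=(1-|t|/\eps)_+ .
\]
The next lemma shows that, at one of a bounded number of levels, we may fix $\omega_M$ and force $|T_M|\le\eps$. The estimate for symmetric functions in its proof is a version, for sampling without replacement, of the maximal correlation bound of Dembo, Kagan and Shepp \cite{DKS}.

\begin{lem}\label{lem:freeze}
For every $\eps\in(0,1)$ there is an integer $m\ge2$, independent of $n$, with the following property. Let $1\le M_1<\dots<M_m<n$ satisfy $M_i\ge mM_{i-1}$, and let $F\colon\R^n\to Q$ be $1$-Lipschitz. Then there are $M\in\{M_1,\dots,M_m\}$ and a value $\omega$ of $\omega_M$ such that the probability measure
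\[
\mu'\ \propto\ \mathbf 1_{\{\omega_M=\omega\}}\,\theta(T_M)\,\mu_n
\]
satisfies $W(F_\#\mu',F_\#\mu_n)\le\eps$. The law of $s$ under $\mu'$ has density at most $C/\eps$ with respect to its law under $\mu_n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gaps}, $T_M$ is centred and log-concave with variance at most $C$. Hence $\E\theta(T_M)\ge c\eps$. As $\omega_M$ is independent of $s$, this proves the last assertion.

Let $\mathcal E$ be a finite $\eps/4$-net, in the uniform norm, of the $1$-Lipschitz functions on $Q$ that vanish at $0$. For $\psi\in\mathcal E$ put $h=\psi(F(X))$, so that $|h|\le R$. Put also $h_0=\E[h\,|\,s]$ and $h_i=\E[h\,|\,s,\omega_{M_i}]$. We claim that
\begin{equation}\label{eq:two}
\sum_{i=1}^m\E(h_i-h_0)^2\le4R^2\qquad\text{and}\qquad\sum_{i=1}^m\big|\Cov(h,\theta(T_{M_i}))\big|\le\frac{C\sqrt m}{\eps}.
\end{equation}

For the first bound we condition on $s$, and we write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the resulting $L^2$-norm and inner product. Let $\xi_l$ be the position and sign of the $l$-th largest coordinate. Let $d_l$ denote the martingale differences with respect to $\xi_1,\xi_2,\dots$. The function $g=h_i-h_0$ is centred and is a symmetric function of $\xi_1,\dots,\xi_{M_i}$.

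We show that $\|d_lg\|$ is non-decreasing for $l\le M_i$. Let $l<M_i$. Given $\xi_1,\dots,\xi_{l-1}$, write $d_lg=\phi(\xi_l)$, where $\phi$ is conditionally centred. By symmetry, $\langle g,\phi(\xi_{l+1})\rangle=\|d_lg\|^2$. Moreover $\langle\phi(\xi_l),\phi(\xi_{l+1})\rangle\le0$, because the signs are independent and the positions are drawn without replacement. Therefore
\[
\langle d_{l+1}g,\phi(\xi_{l+1})\rangle=\|d_lg\|^2-\langle\phi(\xi_l),\phi(\xi_{l+1})\rangle\ge\|d_lg\|^2 ,
\]
and the Cauchy--Schwarz inequality gives $\|d_{l+1}g\|\ge\|d_lg\|$.

With $M_0:=0$, it follows that $\sum_{l\le M_{i-1}}\|d_lg\|^2\le\|g\|^2/m$. Consequently
\[
\|g\|^2=\sum_{l\le M_i}\langle d_lh,d_lg\rangle\le\frac{R\|g\|}{\sqrt m}+\Big(\sum_{M_{i-1}<l\le M_i}\|d_lh\|^2\Big)^{1/2}\|g\| .
\]
Dividing by $\|g\|$, squaring and summing over $i$ gives the first bound in \eqref{eq:two}.

For the second bound, let $\Theta=\sum_i\pm\theta(T_{M_i})$ with arbitrary signs. Since the $M_i$ grow geometrically,
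\[
(\partial_{\Delta_j}\Theta)^2\le\eps^{-2}\Big(\sum_{i:\,M_i<j}\sqrt{M_i}\Big)^2\le C\eps^{-2}\sum_{i:\,M_i<j}M_i .
\]
Lemma \ref{lem:gaps} yields $\Var\Theta\le C\eps^{-2}\sum_iM_i\sum_{j>M_i}j^{-2}\le Cm\eps^{-2}$. The second bound follows by choosing the signs of the covariances.

By \eqref{eq:two}, there is an index $i$ such that, with $M=M_i$ and $\theta=\theta(T_M)$,
\[
\sum_{\psi\in\mathcal E}\big(\E|h_i-h_0|+|\Cov(h,\theta)|\big)\le\frac{C|\mathcal E|}{\eps\sqrt m}.
\]
We have $\E[h\theta\,|\,\omega_M]-\E[h\theta]=\E[(h_i-h_0)\theta\,|\,\omega_M]$. Hence there is a value $\omega$ for which
\[
\sum_{\psi\in\mathcal E}\big|\E[h\theta\,|\,\omega_M=\omega]-\E h\,\E\theta\big|\le\frac{C|\mathcal E|}{\eps\sqrt m}.
\]
Dividing by $\E\theta\ge c\eps$, we obtain $W(F_\#\mu',F_\#\mu_n)\le\eps/2+C|\mathcal E|\eps^{-2}m^{-1/2}$. This is at most $\eps$ for large $m$.
\end{proof}

\begin{proposition}\label{prop:main}
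Under Assumption R, we have $\sup_F\dist(F_\#\mu_n,\cM(\nu^\infty))\to0$, where the supremum is taken over all $1$-Lipschitz maps $F\colon\R^n\to Q$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1/4)$. Take $r$ from Lemma \ref{lem:room}$(iii)$, then $\alpha$ and $\eta$ from Lemma \ref{lem:slope}, and $m$ from Lemma \ref{lem:freeze}. Let $\kappa_*\in(0,\alpha/2)$ be small in terms of $\eps$ and $\eta$, and put $\kappa_i=\kappa_*(2m)^{i-m}$ for $i=1,\dots,m$. Finally, let $J\in\N$ be large in terms of all these parameters. The requirements on $\kappa_*$ and $J$ will appear below, and none of them involves $n$ or $F$.

For large $n$ we apply Lemma \ref{lem:freeze} to $F$ with $M_i=n-J\lfloor(1-\kappa_i)n/J\rfloor$. We obtain $M=M_i$, $\omega$ and $\mu'$, and we write $\kappa=\kappa_i$ and $N=n-M=Jw$. Composing $F$ with a signed permutation, we may assume that $\omega=(1,\dots,1,0,\dots,0)$. There are only $m$ possible values of $\kappa$, so all $o(1)$ terms below are uniform in $F$.

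\medskip
\emph{Step 1: Reduction to block variables.} Split $\{M+1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_J$ of length $w$, and let $a(l)$ be the index of the block containing $l$. Put
\[
D_a:=\sum_{j\in B_a}\Delta_j,\qquad t_a:=\sum_{b\ge a}D_b,\qquad z_a:=\sqrt w\,(D_a/\bar D_a-1),
\]
and $t_{J+1}:=0$. Thus $t_a$ is the first order statistic in $B_a$, and $t_1=s_{M+1}$. Lemma \ref{lem:gaps} gives $cw/n\le\bar D_a\le C/(\kappa J)$ and $\E z_a^2\le C\kappa^{-2}$. Define an affine map $S\colon\R^J\to\R^N$ by
\[
S(z)_j:=\sum_{l\ge j}\bar\Delta_l\big(1+z_{a(l)}/\sqrt w\big),\qquad M<j\le n,
\]
and let $s'=(s_j)_{j>M}$. For $j\in B_a$, the difference $s_j-S(z)_j$ is a centred linear combination of the gaps in $B_a$, with coefficients in $[-1,1]$. Lemma \ref{lem:gaps} therefore gives
\begin{equation}\label{eq:interp}
\E|s'-S(z)|^2\le CNw/M^2\le C/(\kappa^2J).
\end{equation}
The same lemma and the triangle inequality in $L^2$ give
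\begin{equation}\label{eq:top}
\E\sum_{j\le M}(s_j-s_{M+1})^2\le C\sum_{j\le M}\big(1+\log(M/j)\big)^2\le CM .
\end{equation}

Under $\mu'$ we have $X=(t_1\mathbf 1+v,\ \pi's')$. Here $\mathbf 1=(1,\dots,1)\in\R^M$, $v\in[0,\infty)^M$, and $\pi'$ is a uniform signed permutation of $\R^N$, independent of $(v,s')$. Moreover $\sqrt M\,|t_1-\bar s_{M+1}|\le\eps$. Set
\[
\tilde X:=\big(\bar s_{M+1}\mathbf 1+v,\ \pi'S(z)\big),\qquad
\Omega:=\big\{(z,v):\|z\|_\infty\le n^{1/4},\ v\ge0,\ |v|^2\le M/\eps^2\big\}.
\]
We use the density bound of Lemma \ref{lem:freeze}. By \eqref{eq:interp}, we have $\E_{\mu'}|X-\tilde X|\le2\eps$ if $J$ is large. By \eqref{eq:top} and Markov's inequality, $\mu'((z,v)\notin\Omega)\le C\eps$ for large $n$. Hence
\begin{equation}\label{eq:reduce}
\text{the law of $F(\tilde X)$ under $\mu'(\,\cdot\,|\,\Omega)$ is within distance $C\eps$ of $F_\#\mu_n$.}
\end{equation}
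On $\Omega$ we have $D_a=(1+o(1))\bar D_a$ and $t_a=\bar t_a+o(1)$.

\medskip
\emph{Step 2: The law of $(z,v)$.} Besides $t_a$, the block $B_a$ contains $w-1$ order statistics, all lying in $(t_{a+1},t_a)$. For $u\in(0,1)^{J\times(w-1)}$, let $x(D,v,u)\in\R^n$ list first $t_1\mathbf 1+v$ and then, for $a=1,\dots,J$, the numbers $t_a$ and $t_{a+1}+D_au_{a,l}$, $l<w$. By the symmetry of $\Phi$, the density of $(D,v)$ under $\mu'$ is proportional to $\theta(T_M)e^{-P}$, where
\[
P(D,v)=G(D,v)-(w-1)\sum_a\log D_a,\qquad G(D,v)=-\log\int e^{-\Phi(x(D,v,u))}\,du .
\]

We first bound the Hessian of $P$. In the integral, regard the top coordinates $y=t_1\mathbf 1+v$, the numbers $t_a$ and the numbers $\ell_a=\log D_a$ as independent variables. This defines a smooth function $K(y,t,\ell)$ with $G(D,v)=K(t_1\mathbf 1+v,t(D),\log D)$. We use the logarithmic substitution that is customary for unconditional measures (see, e.g., \cite{CFM}). With $u_{a,l}=e^{-\beta_{a,l}}$, the integrand becomes $\exp(-\Phi-\sum\beta_{a,l})$, where $\Phi$ is evaluated at $y$, $t_a$ and $t_{a+1}+e^{\ell_a-\beta_{a,l}}$. For $y,t\ge0$ these arguments are non-negative convex functions of $(y,t,\ell,\beta)$. Since $\Phi$ is convex and coordinatewise non-decreasing on $[0,\infty)^n$, the integrand is log-concave, and $K$ is convex by Pr\'ekopa's theorem.

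The last $N$ coordinates of $x(D,v,u)$ are at most $t_1$. So \eqref{eq:mono} gives $0\le\partial_{\ell_a}K\le(w-1)Lt_1D_a$ at the points under consideration. By the chain rule,
\[
\nabla^2P\ \ge\ \diag\Big(\frac{w-1-\partial_{\ell_a}K}{D_a^2}\Big)_{a\le J}\oplus0\ \ge\ \diag\Big(\frac{(w-1)(1-Lt_1D_a)}{D_a^2}\Big)_{a\le J}\oplus0 .
\]
On $\Omega$ we have $Lt_1D_a\le Cq(\kappa)/(\kappa J)+o(1)$, which is less than $\eps/2$ if $J$ and $n$ are large. Since $D_a=\bar D_a(1+z_a/\sqrt w)$, we conclude that
\begin{equation}\label{eq:convex}
P-\tfrac12(1-\eps)|z|^2\quad\text{is a convex function of $(z,v)$ on $\Omega$.}
\end{equation}

Next we bound the derivatives of $P$ in $v$. Let $(z,v)\in\Omega$ and $x=x(D,v,u)$ with arbitrary $u$. A coordinate of $x$ in block $a$ differs from the corresponding coordinate of $\bar s$ by at most $\bar D_a+o(1)$. For the first $M$ coordinates we use $|v|^2\le M/\eps^2$, together with \eqref{eq:top} and Jensen's inequality. This gives
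\[
\frac{|x-\bar s|^2}{n}\le\frac{C\kappa_*}{\eps^2}+\frac{C}{(\kappa J)^2}+o(1)\le\eta^2,
\]
provided that $\kappa_*$ is small and $J$ is large. As $M<\alpha n$, Lemma \ref{lem:slope} provides an index $j>M$ with $\partial_j\Phi(x)\ge r$. For $i\le M$ we have $x_i\ge x_j$, and hence $\partial_i\Phi(x)\ge r$ by \eqref{eq:mono}. Averaging over $u$, we obtain
\begin{equation}\label{eq:slope}
\partial_{v_i}P\ge r\quad\text{on $\Omega$,}\qquad i=1,\dots,M.
\end{equation}

Define $U:=P-\frac12(1-\eps)|z|^2-r\sum_iv_i-\log\theta(T_M)$ on $\Omega$, and $U:=\infty$ elsewhere on $\R^J\times[0,\infty)^M$. The factor $\theta(T_M)$ is log-concave in $z$ and does not depend on $v$. The set $\Omega$ is convex and stable under decreasing the $v_i$. By \eqref{eq:convex} and \eqref{eq:slope}, $U$ is convex and non-decreasing in each $v_i$. Therefore $U(z,|v_1|,\dots,|v_M|)$ is convex on $\R^J\times\R^M$.

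We apply Proposition \ref{prop:KM} in the variables $(\sigma z,v)$, with $\tau=\sigma/\sqrt{1-\eps}$, and then take the absolute values of the $v_i$. The result is a map
\begin{equation}\label{eq:T}
\R^{J+M}\ni\xi\longmapsto\big(\sigma z(\xi),v(\xi)\big)\quad\text{with Lipschitz constant at most }(1-\eps)^{-1/2},
\end{equation}
which pushes $\gamma_\sigma^{\otimes J}\otimes\lambda_r^{\otimes M}$ to the law of $(\sigma z,v)$ under $\mu'(\,\cdot\,|\,\Omega)$. By continuity, $(z(\xi),v(\xi))\in\Omega$ for every $\xi$.

\medskip
\emph{Step 3: The Lipschitz constant of $S$.} We claim that
\begin{equation}\label{eq:S}
|S(z)-S(z')|\le(\sigma+o(1))\,|z-z'| .
\end{equation}
Put $\zeta=z-z'$, $\rho=(1-\kappa)/J$ and $q_a=q(\kappa+(a-1)\rho)$ for $a\le J+1$. Let $\phi$ be the odd Lipschitz function with $\phi'=\zeta_a$ on $(q_{a+1},q_a)$ and $\phi'=0$ on $(q_1,\infty)$. Since $\bar t_a\to q_a$, we have $S(z)_j-S(z')_j=w^{-1/2}(\phi(\bar s_j)+o(|\zeta|))$ uniformly in $j$. Moreover $w/n\to\rho$. By Lemma \ref{lem:gaps}$(iii)$ and the Poincar\'e inequality for $\nu$,
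\[
|S(z)-S(z')|^2\le\rho^{-1}\int\phi^2\,d\nu+o(|\zeta|^2)\le\sigma^2\rho^{-1}\int\phi'^2\,d\nu+o(|\zeta|^2)=(\sigma^2+o(1))|\zeta|^2 .
\]
The error terms are uniform in $\zeta\in\R^J$, since $J$ is fixed.

\medskip
\emph{Step 4: The signed permutation.} Let $\nu_\kappa$ be $\nu$ conditioned on $[-q(\kappa),q(\kappa)]$. The increasing map that pushes $\nu$ to $\nu_\kappa$ moves points towards $0$, where the density is larger. It is therefore $1$-Lipschitz. Let $y\sim\nu_\kappa^{\otimes N}$ and write $y=\pi(y)y^*$, where $y^*$ is the decreasing rearrangement of the absolute values. Then $\pi(y)$ is a uniform signed permutation.

We have $y_j^*=q_\kappa(U_j)$, where $q_\kappa(u)=q(\kappa+(1-\kappa)u)$ and $U_1<\dots<U_N$ are uniform order statistics. Put $U_{N+1}=1$. Let $\hat U_j$ be the linear interpolation, in $j$, of $U_1,U_{w+1},\dots,U_{Jw+1}$, and put $\hat y_j=q_\kappa(\hat U_j)$. The difference $U_j-\hat U_j$ is a combination of $w$ uniform spacings whose coefficients lie in $[-1,1]$ and sum to zero. Hence $\E(U_j-\hat U_j)^2\le w/N^2$, and
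\[
\E|y^*-\hat y|^2\le f(q(\kappa))^{-2}J^{-1}\le\eps^3
\]
if $J$ is large. With probability tending to one, $\hat U_j=j/N+o(1)$ and $\hat U_{j+1}-\hat U_j=(1+o(1))/N$, uniformly in $j$. Now use $q'=-1/f(q)$ and Lemma \ref{lem:gaps}$(iii)$. We find a set $E\subseteq\R^N$ of probability at least $1-2\eps$ on which, with $\hat y_{N+1}=0$,
\begin{equation}\label{eq:E}
|y-\pi(y)\hat y|\le\eps,\qquad\hat y_j-\hat y_{j+1}=(1+o(1))\bar\Delta_{M+j}\quad\text{uniformly in }j\le N .
\end{equation}

Let $\mathcal C=\{a\in\R^N:a_1\ge\dots\ge a_N\ge0\}$. For signed permutations $\pi_1,\pi_2$, the bilinear form $B(a,b)=\langle a,b\rangle-\langle\pi_1a,\pi_2b\rangle$ is non-negative on $\mathcal C\times\mathcal C$, by the rearrangement inequality. It satisfies $|\pi_1a-\pi_2b|^2=|a-b|^2+2B(a,b)$. Suppose that $a$, $b$, $\Lambda\hat a-a$ and $\Lambda\hat b-b$ lie in $\mathcal C$ for some $\Lambda>0$. Then $B(a,b)\le\Lambda^2B(\hat a,\hat b)$, and so
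\begin{equation}\label{eq:chamber}
|\pi_1a-\pi_2b|^2\le|a-b|^2+\Lambda^2|\pi_1\hat a-\pi_2\hat b|^2 .
\end{equation}
If $\|z\|_\infty\le n^{1/4}$, then the gaps of $S(z)$ are $(1+o(1))\bar\Delta_{M+j}$. By \eqref{eq:E}, we may thus apply \eqref{eq:chamber} with $a=S(z)$, $b=S(z')$, $\hat a=\hat y$, $\hat b=\hat y'$ and $\Lambda=1+o(1)$. Together with \eqref{eq:S} this gives, for $y,y'\in E$ and $\|z\|_\infty,\|z'\|_\infty\le n^{1/4}$,
\begin{equation}\label{eq:orbit}
|\pi(y)S(z)-\pi(y')S(z')|^2\le(1+o(1))\big(\sigma^2|z-z'|^2+(|y-y'|+2\eps)^2\big).
\end{equation}

\medskip
\emph{Step 5: Conclusion.} Define
\[
H(y,\xi):=F\big(\bar s_{M+1}\mathbf 1+v(\xi),\ \pi(y)S(z(\xi))\big).
\]
Under $\nu_\kappa^{\otimes N}\otimes\gamma_\sigma^{\otimes J}\otimes\lambda_r^{\otimes M}$, the law of $H$ is exactly the law in \eqref{eq:reduce}. By \eqref{eq:T} and \eqref{eq:orbit}, for large $n$ and $y,y'\in E$,
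\[
\|H(y,\xi)-H(y',\xi')\|_\infty\le(1+\eps)\,|(y,\xi)-(y',\xi')|+3\eps .
\]
By Lemma \ref{lem:ext}, the law of $H$ is within distance $C\eps$ of the law of a $1$-Lipschitz map of $(y,\xi)$. Since $\nu_\kappa$ is a $1$-Lipschitz image of $\nu$, Lemma \ref{lem:room}$(iii)$ shows that the latter law is within distance $C\eps$ of $\cM(\nu^\infty)$. Thus $\dist(F_\#\mu_n,\cM(\nu^\infty))\le C\eps$ for all large $n$, uniformly in $F$. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The limit $\nu$ is even and log-concave, and for every $\delta>0$ the measures $\mu_n^\delta$ satisfy Assumption R with limiting marginal $\nu^\delta$. By Lemma \ref{lem:smooth}$(ii)$, Proposition \ref{prop:main} and Lemma \ref{lem:room}$(ii)$,
\[
\limsup_{n\to\infty}\ \sup_{m\in\cM(\mu_n)}\dist\big(m,\cM(\nu^\infty)\big)\le\delta\sqrt k+R\,(1-1/\Lambda_\delta).
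\]
The right-hand side tends to $0$ with $\delta$.

Conversely, by Lemma \ref{lem:gaps}$(iv)$, the $N$-dimensional marginals of $\mu_n^\delta$ converge to $(\nu^\delta)^{\otimes N}$. Dividing characteristic functions by that of $\gamma_\delta^{\otimes N}$, we see that the $N$-dimensional marginals of $\mu_n$ converge to $\nu^{\otimes N}$. Hence $\dist(m,\cM(\mu_n))\to0$ for every $m\in\bigcup_N\cM(\nu^{\otimes N})$. Since $\cM(\nu^\infty)$ is compact, this convergence is uniform on $\cM(\nu^\infty)$. This proves \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
$(i)$ Fix $t\in(0,1)$ and put $t_*=\min\{t,1-t\}$. We begin with the upper bound. Given $\eta>0$, choose $N$ and $A\subseteq\R^N$ with $\nu^{\otimes N}(A)=t$ and $(\nu^{\otimes N})^+(A)<b:=I_{\nu^\infty}(t)+\eta$. There are arbitrarily small $\rho>0$ with $\nu^{\otimes N}(A^\rho\setminus A)\le b\rho$. For such $\rho$, the function $u=(1-\dist(\cdot,A)/\rho)_+$ satisfies $\int|\nabla u|\,d\nu^{\otimes N}\le b$, and its level sets have measure in $[t,t+b\rho]$.

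We regard $u$ as a function of the first $N$ coordinates of $\R^n$. The corresponding marginals of $\mu_n$ converge to $\nu^{\otimes N}$ in total variation. So \eqref{eq:coarea} and \eqref{eq:concave} give $(1-b\rho/t_*)\limsup_nI_{\mu_n}(t)\le b$. Letting $\rho\to0$ and $\eta\to0$, we get $\limsup_nI_{\mu_n}(t)\le I_{\nu^\infty}(t)$.

For the lower bound, let $b:=\liminf_nI_{\mu_n}(t)<\infty$. Along a subsequence, choose sets $A_n$ with $\mu_n(A_n)=t$ and $\mu_n^+(A_n)\to b$. Fix small $\delta,\eta>0$, and let $\chi$ and $g_n$ be given by Lemma \ref{lem:smooth}$(iii)$ for $A_n$. The functions $\chi$ and $\chi'$ are Lipschitz and have limits at $\pm\infty$. We truncate $g_n$ at a large level $R$, and we apply Proposition \ref{prop:main} to $\mu_n^\delta$ with $k=1$, followed by Lemma \ref{lem:room}$(ii)$. For large $n$ this produces an integer $N$ and a $1$-Lipschitz function $G\colon\R^N\to\R$ such that, under $\nu^{\otimes N}$,
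\[
|\E\chi(\Lambda_\delta G)-t|\le\eta,\qquad\E\chi'(\Lambda_\delta G)\le b+\eta .
\]
Put $u=\chi(\Lambda_\delta G)$. Then $\E|\nabla u|\le\Lambda_\delta(b+\eta)$. Since $\min\{\cN,1-\cN\}\le2\varphi$, we also have
\[
\E\min\{u,1-u\}\le\beta:=2\delta(b+\eta).
\]
For $\tau\in[\sqrt\beta,1-\sqrt\beta]$ we have $|\mathbf 1_{\{u>\tau\}}-u|\le\min\{u,1-u\}/\sqrt\beta$, and therefore $|\nu^{\otimes N}(u>\tau)-t|\le\sqrt\beta+\eta$. Now \eqref{eq:coarea}, the inequality $I_{\nu^{\otimes N}}\ge I_{\nu^\infty}$ and \eqref{eq:concave} yield
\[
\Lambda_\delta(b+\eta)\ge(1-2\sqrt\beta)\Big(1-\frac{\sqrt\beta+\eta}{t_*}\Big)I_{\nu^\infty}(t).
\]
Letting $\delta,\eta\to0$ gives $b\ge I_{\nu^\infty}(t)$. The statement about Cheeger constants follows from $h(\mu_n)=2I_{\mu_n}(1/2)$.

$(ii)$ Suppose that the claim fails along a sequence $\mu_n$. After passing to a subsequence, the marginals $\nu_{\mu_n}$ converge weakly to an even log-concave law $\nu$ of variance one. Part $(i)$ applies both to $\mu_n$ and to $\nu_{\mu_n}^{\otimes n}$. Hence both profiles converge to $I_{\nu^\infty}(t)$ at $t$, a contradiction.
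\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The uniform distribution on the Orlicz ball is $1$-symmetric and log-concave, and its first marginal converges to $\nu$ by \cite{JP}. Theorems \ref{ThmA} and \ref{ThmB} apply. For $\Psi(x)=|x|^p$ and $\varrho=1$ we have $\beta=1/p$, so that $\nu=\nu_p$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BaL} D. Bakry and M. Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996).
\bibitem{BBC} F. Barthe, C. Bianchini and A. Colesanti. Isoperimetry and stability of hyperplanes for product probability measures. arXiv:1102.3621.
\bibitem{BCR} F. Barthe, P. Cattiaux and C. Roberto. Isoperimetry between exponential and Gaussian. \emph{Electron. J. Probab.} 12 (2007).
\bibitem{BW} F. Barthe and P. Wolff. Volume properties of high-dimensional Orlicz balls. arXiv:2106.01675.
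\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.
\bibitem{BH} S. G. Bobkov and C. Houdr\'e. Isoperimetric constants for product probability measures. \emph{Ann. Probab.} 25 (1997).
\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976).
\bibitem{CSUY} S. L. Cacciatori, T. Shioya, P. Ursino and S. Yokota. Gaussian pyramid limits of high-dimensional classical groups. arXiv:2612.03419.
\bibitem{Caf} L. A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214 (2000).
\bibitem{CFM} D. Cordero-Erausquelin, M. Fradelizi and B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214 (2004).
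\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp. Remarks on the maximum correlation coefficient. \emph{Bernoulli} 7 (2001).
\bibitem{EKM} S. Esaki, D. Kazukawa and A. Mitsuishi. Invariants for Gromov's pyramids and their applications. arXiv:2308.01620.
\bibitem{Gromov} M. Gromov. \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}. Birkh\"auser, 1999.
\bibitem{JP} S. G. G. Johnston and J. Prochno. A Maxwell principle for generalized Orlicz balls. arXiv:2012.11568.
\bibitem{KP} Z. Kabluchko and J. Prochno. The maximum entropy principle and volumetric properties of Orlicz balls. arXiv:2007.05247.
\bibitem{KS} D. Kazukawa and T. Shioya. High-dimensional ellipsoids converge to Gaussian spaces. arXiv:2003.05105.
\bibitem{KM} Y.-H. Kim and E. Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354 (2012); arXiv:1002.0373.
\bibitem{Kla} B. Klartag. Poincar\'e inequalities and moment maps. \emph{Ann. Fac. Sci. Toulouse Math.} 22 (2013).
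\bibitem{KPu} B. Klartag and E. Putterman. Spectral monotonicity under Gaussian convolution. \emph{Ann. Fac. Sci. Toulouse Math.} 32 (2023).
\bibitem{KolM} A. V. Kolesnikov and E. Milman. The KLS isoperimetric conjecture for generalized Orlicz balls. \emph{Ann. Probab.} 46 (2018).
\bibitem{LW} R. Lata\l a and J. O. Wojtaszczyk. On the infimum convolution inequality. \emph{Studia Math.} 189 (2008).
\bibitem{MZ} D. Mikulincer and I. Zadik. A dimension-free bound for the isoperimetric constant of unconditional log-concave measures. arXiv:2609.38295.
\bibitem{Mil} E. Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177 (2009).
\bibitem{OS} R. Ozawa and T. Shioya. Limit formulas for metric measure invariants and phase transition property. \emph{Math. Z.} 280 (2015).
\bibitem{SZ} G. Schechtman and J. Zinn. On the volume of the intersection of two $L_p^n$ balls. \emph{Proc. Amer. Math. Soc.} 110 (1990).
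\bibitem{Shioya} T. Shioya. Metric measure limits of spheres and complex projective spaces. arXiv:1402.0611.
\bibitem{ShioyaBook} T. Shioya. \emph{Metric Measure Geometry}. European Mathematical Society, 2016.
\bibitem{ST} T. Shioya and A. Takatsu. High-dimensional metric-measure limit of Stiefel and flag manifolds. \emph{Math. Z.} 290 (2018).
\bibitem{Sodin} S. Sodin. An isoperimetric inequality on the $\ell_p$ balls. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).
\end{thebibliography}

\end{document}
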